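# On Poisson Embeddings of Symplectic Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an obstruction to Poisson embeddings that holds in every ambient dimension. Let $G \neq 1$ be a finite symplectic group without symplectic reflections, acting on $V$. If $V/G$ is embedded into a smooth or holomorphic Poisson manifold, then the isotropy Lie algebra along the open leaf of $V/G$ is not solvable. For any symplectic singularity with singular locus of codimension at least four, this Lie algebra is not nilpotent.

## Introduction

Let a compact group $G$ act linearly on a symplectic vector space $V$. Generators of the ring of invariants embed $V/G$ into a Euclidean space, and Cushman and Weinstein conjectured that the Poisson bracket of $V/G$ extends to that space, see [12]. Egilsson [5] disproved this for the minimal embedding of the $1:1:2$ resonance space, see also Davis [4]. McMillan [14] obtained counterexamples among the quotients $\mathbb{R}^4/\mathbb{Z}_n$.

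These results concern ambient spaces of a prescribed dimension. The *Poisson embedding problem* asks whether $V/G$ embeds locally into a Poisson manifold of some finite dimension. We do not settle this problem in full. We answer it, in all dimensions at once, for embeddings with solvable isotropy (see Theorem 4.1):

**Theorem.** *Let $V$ be a real or complex symplectic vector space and let $1 \neq G \subset \mathrm{Sp}(V)$ be a finite group without symplectic reflections. For every local Poisson embedding of $V/G$ at the origin into a Poisson manifold $M$, the isotropy Lie algebra of $M$ along the open leaf of $V/G$ is not solvable.*

Here a symplectic reflection is an element whose fixed space has codimension two. The isotropy Lie algebra at $q \in M$ is the kernel of the Poisson tensor in $T_q^*M$, with the bracket $[dg,dh] = d\{g,h\}$. The Theorem covers all isolated symplectic quotient singularities of dimension at least four. It shows that the Jacobian bracket, which embeds the Kleinian singularities into three-space, has no counterpart for them:

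**Corollary.** *In the above situation, every point of the open leaf is a limit of points of $M$ at which the Poisson tensor has rank at least $\dim V + 2$. In particular, the open leaf is nowhere a regular level set of Casimir functions.*

A variant of the argument applies beyond quotient singularities (see Theorem 5.1):

**Theorem.** *Let $x$ be a singular point of a symplectic variety $X$ whose singular locus has codimension at least four. For every Poisson embedding of the germ $(X,x)$ into a holomorphic Poisson manifold, the isotropy Lie algebra along $X_{\mathrm{reg}}$ is not nilpotent.*

Embeddings with non-solvable isotropy do occur, for instance for $\mathbb{C}^4/\mathbb{Z}_3$. To my knowledge, the above are the first obstructions for these spaces that do not bound the ambient dimension.

The proofs combine standard facts on transitive Lie algebroids [13] with the use of depth to split bundles on punctured spectra, as in Horrocks [9]. Section 1 collects the facts we need, and Section 2 proves the splitting result. In Section 3 we attach a Lie algebroid to an embedding. Sections 4 and 5 contain the two theorems. Section 6 gives examples and explains where the method stops.

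## 1 Reminder on Transitive Lie Algebroids

Let $B := \mathbb{C}[[x_1,\dots,x_d]]$, let $\mathfrak{m}$ be its maximal ideal and let $T := \bigoplus B\,\partial/\partial x_i$. Fix a nonempty open set $U \subset \operatorname{Spec} B$ whose complement has codimension at least three. Since $B$ is regular, complete and has residue field $\mathbb{C}$, we have

$$\Gamma(U,\mathcal{O}) = B, \qquad H^1(U,\mathcal{O}) = 0, \qquad \operatorname{Pic}(U) = 0.$$

Moreover, every finite étale cover of $U$ is trivial, by purity of the branch locus (see [8]).

A *free Lie algebroid* is a free $B$-module $A$ of finite rank with a complex Lie bracket and a $B$-linear Lie homomorphism $\rho\colon A \to T$, the *anchor*, such that

$$[a,gb] = g[a,b] + \rho(a)(g)\,b \qquad (a,b \in A,\ g \in B).$$

Write $\mathcal{A}$ and $\mathcal{T}$ for the associated sheaves on $U$. In Sections 1 and 2 we assume that $A$ is *transitive on $U$*, meaning that there is an exact sequence

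$$(*) \qquad 0 \longrightarrow \mathcal{K} \longrightarrow \mathcal{A} \stackrel{\rho}{\longrightarrow} \mathcal{T} \longrightarrow 0 .$$

The bracket on $\mathcal{K}$ is $\mathcal{O}$-bilinear.

By a *module* we mean a coherent sheaf $\mathcal{E}$ on $U$ with operators $\nabla_a$, depending $\mathcal{O}$-linearly on $a \in \mathcal{A}$, such that

$$\nabla_a(ge) = g\nabla_a e + \rho(a)(g)\,e, \qquad \nabla_{[a,b]} = [\nabla_a,\nabla_b].$$

Kernels, images, cokernels, tensor products and duals of modules are modules. The sheaf $\mathcal{K}$ acts $\mathcal{O}$-linearly on every module, and it is itself a module via the bracket.

**1.1 Lemma.** *Every module is locally free. In particular, every module has a composition series, and a morphism of modules that is generically bijective is an isomorphism.*

**Proof.** Locally, each $\partial = \partial/\partial x_i$ equals $\rho(a)$ for some $a$. Lift $\nabla_a$ to a free presentation of $\mathcal{E}$. The presentation matrix $P$ then satisfies $\partial P = QP + PQ'$ for some matrices $Q, Q'$. Hence the Fitting ideals of $\mathcal{E}$ are stable under all partial derivatives.

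As $U$ is quasi-affine, a nonzero coherent ideal on $U$ contains a nonzero element of $B$. Some derivative of that element is a unit. So each Fitting ideal is $0$ or $\mathcal{O}$, and $\mathcal{E}$ is locally free. The other assertions follow by considering ranks. □

**1.2 Lemma.** *Let $\mathcal{F}$ be a vector bundle on $U$ with an integrable connection, and let $F$ be its space of horizontal sections. Then $\mathcal{F} = \mathcal{O} \otimes_{\mathbb{C}} F$.*

**Proof.** Dualizing a surjection $\mathcal{O}^r \to \mathcal{F}^\vee$ embeds $\Gamma(U,\mathcal{F})$ into $B^r$. So $\Gamma(U,\mathcal{F})$ is a finite $B$-module with an integrable connection. Every such module has a basis of horizontal elements, see [10], Proposition 8.9. □

## 2 The Levi Bundle

The Killing form of $\mathcal{K}$ is a morphism of modules. Hence the orthogonal complement $\mathcal{R} \subset \mathcal{K}$ of $[\mathcal{K},\mathcal{K}]$ is a submodule. By Cartan's criterion, its generic fibre is the radical of the generic fibre of $\mathcal{K}$. We call

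$$\mathcal{L} := \mathcal{K}/\mathcal{R}$$

the *Levi bundle* of $A$. By Lemma 1.1, the Killing form of $\mathcal{L}$ is nondegenerate on all of $U$, and $\mathcal{L} = 0$ holds if and only if the generic fibre of $\mathcal{K}$ is solvable.

**2.1 Lemma.** *On a simple module $\mathcal{E}$, the sheaf $\mathcal{R}$ acts by scalars.*

**Proof.** For a finite-dimensional Lie algebra $\mathfrak{k}$ of characteristic zero, $[\mathfrak{k},\operatorname{rad}\mathfrak{k}]$ acts nilpotently in every finite-dimensional representation. By Engel's Theorem, the joint kernel of $[\mathcal{K},\mathcal{R}]$ in $\mathcal{E}$ is therefore nonzero. It is a submodule, so it equals $\mathcal{E}$.

Thus $\mathcal{R}$ generates a commutative unital $\mathcal{O}$-subalgebra $\mathcal{C} \subset \mathcal{E}nd(\mathcal{E})$. This is a submodule on which $\mathcal{A}$ acts by derivations. In characteristic zero, derivations preserve the nilradical $\mathcal{J} \subset \mathcal{C}$. Hence $\mathcal{J}\mathcal{E}$ is a proper submodule of $\mathcal{E}$, which gives $\mathcal{J} = 0$.

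Consequently the trace form $\mathcal{C} \to \mathcal{C}^\vee$ is generically bijective. It is a morphism of modules, so it is an isomorphism by Lemma 1.1. This means that $\mathcal{C}$ is finite étale over $U$, and hence $\mathcal{C} \cong \mathcal{O}^m$ as an algebra. Derivations annihilate idempotents, so the idempotents of $\mathcal{C}$ decompose $\mathcal{E}$ into submodules. It follows that $m = 1$. □

**2.2 Lemma.** *If $\mathcal{L}$ is a trivial vector bundle, possibly zero, then the anchor $\mathcal{A}/\mathcal{R} \to \mathcal{T}$ has an $\mathcal{O}$-linear section that preserves brackets.*

**Proof.** The Lie algebra $L := \Gamma(U,\mathcal{L})$ is free over $B$. The discriminant of its Killing form is invertible on $U$, hence in $B$. So $\mathfrak{s} := L/\mathfrak{m}L$ is semisimple. Since $H^2(\mathfrak{s},\mathfrak{s}) = 0$, we can trivialize $L$ successively modulo the powers of $\mathfrak{m}$. By completeness, $L \cong \mathfrak{s} \otimes B$.

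Let $\mathcal{D}$ be the sheaf of pairs $(\xi,D)$, where $\xi \in \mathcal{T}$ and $D$ is a Lie derivation of $\mathcal{L}$ satisfying $D(gl) = gD(l) + \xi(g)l$. The adjoint action gives a morphism $\mathcal{A}/\mathcal{R} \to \mathcal{D}$ over $\mathcal{T}$. It is bijective on the kernels of the projections to $\mathcal{T}$, because $\operatorname{Der}(\mathfrak{s}) = \mathfrak{s}$. As $\rho$ is surjective on $U$, the morphism is an isomorphism. Letting $\xi$ act on the second factor of $\mathfrak{s} \otimes \mathcal{O}$ defines the section. □

**2.3 Proposition.** *Let $A$ be a free Lie algebroid that is transitive on $U$. If its Levi bundle is trivial, possibly zero, then $\rho(A) = T$.*

**Proof.** Let $\mathcal{E}$ be a simple module of rank $r$. By Lemma 2.1, $\mathcal{R}$ acts trivially on $\mathcal{E}nd(\mathcal{E})$. So Lemma 2.2 equips $\mathcal{E}nd(\mathcal{E})$ with an integrable connection that acts by derivations of the composition product.

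Lemma 1.2 gives $\mathcal{E}nd(\mathcal{E}) = \mathcal{O} \otimes \Lambda$ for a complex algebra $\Lambda$ of dimension $r^2$. The generic fibre shows that $\Lambda$ is simple, so it is a matrix algebra. Its matrix units decompose $\mathcal{E}$ into line bundles. Since $\operatorname{Pic}(U) = 0$, the vector bundle $\mathcal{E}$ is trivial.

Applying this to a composition series of $\mathcal{K}$ and using $H^1(U,\mathcal{O}) = 0$, we obtain $H^1(U,\mathcal{K}) = 0$. Taking global sections in $(*)$ gives the assertion. □

## 3 The Lie Algebroid Arising from an Embedding

Let $V$ be a real or complex symplectic vector space of dimension $d$. Functions and manifolds are smooth in the real case and holomorphic in the complex case. Let $G \subset \mathrm{Sp}(V)$ be finite and without symplectic reflections. Fixed spaces are symplectic, so the set $V^\circ$ of points with trivial stabilizer has a complement of codimension at least four.

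A *local Poisson embedding* of $V/G$ is a germ of a $G$-invariant Poisson map

$$f\colon (V,0) \to (M,p)$$

to a Poisson manifold, such that every germ of an invariant function is a pullback under $f$.

The differentials of the invariant polynomials span the cotangent space at each point of $V^\circ$. Hence, for a small ball $V'$ around $0$, the map $f$ immerses the connected set $V' \cap V^\circ$ onto an open part of a symplectic leaf of $M$. We call this part the *open leaf*. The isotropy Lie algebras along a leaf are isomorphic to one another, see [16]. We denote the one belonging to the open leaf by $\mathfrak{h}_f$.

Choose coordinates $y_1,\dots,y_N$ centered at $p$. Set $\pi_{ij} := \{y_i,y_j\}$ and $f_i := y_i \circ f$. Let $R$ be the ring of function germs on $(V,0)$ and let $e_1,\dots,e_N$ be the standard basis of $R^N$. For a function germ $g$ on $M$, put

$$\delta(g) := \sum_k \Bigl(\frac{\partial g}{\partial y_k} \circ f\Bigr) e_k .$$

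Define

$$\rho(e_i) := \{f_i,\,\cdot\,\}, \qquad [e_i,e_j] := \delta(\pi_{ij}),$$

and extend these to $R^N$ by linearity and the Leibniz rule. This is the cotangent algebroid of $M$, pulled back to $V$.

**3.1 Lemma.** *The bracket on $R^N$ is a Lie bracket, and $\rho$ is a Lie homomorphism.*

**Proof.** The identity $\{f_i,f_j\} = \pi_{ij} \circ f$ and the chain rule give $\rho[e_i,e_j] = [\rho(e_i),\rho(e_j)]$. By the Leibniz rule, $\rho$ then preserves all brackets, and so the Jacobiator is $R$-trilinear.

The Leibniz rule also gives $[e_i,\delta(g)] = \delta(\{y_i,g\})$. Hence the Jacobiator of $e_i,e_j,e_k$ is the image under $\delta$ of the Jacobiator of $y_i,y_j,y_k$, which vanishes. □

Passing to Taylor series, and complexifying in the real case, we obtain a free Lie algebroid $A_f$ over $B$. Let $U \subset \operatorname{Spec} B$ be the complement of the fixed spaces of the nontrivial elements of $G$.

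**3.2 Lemma.** *The Lie algebroid $A_f$ has the following properties:*

i) *It is transitive on $U$.*

ii) *If $G \neq 1$, then $\rho(A_f) \neq T$.*

iii) *If $\mathfrak{h}_f$ is solvable, then the Levi bundle of $A_f$ is zero.*

**Proof.** Every invariant polynomial is a pullback under $f$. So its differential is a $B$-linear combination of the Taylor series of the $df_i$. These therefore generate the cotangent sheaf on $U$, and applying the symplectic form gives i).

Each $df_i(0)$ is a $G$-invariant linear form. For $G \neq 1$ these forms do not span $V^*$, which gives ii).

We prove iii). By i), the $d \times N$ matrix of $\rho$ has a maximal minor $\Delta \in R$ with nonzero Taylor series. We may assume that it belongs to $e_1,\dots,e_d$. Cramer's rule provides elements

$$k_j = \Delta e_j - \sum_{i \le d} c_{ij}e_i \in R^N, \qquad \rho(k_j) = 0, \qquad d < j \le N.$$

Their Taylor series form a basis of the generic fibre of $\mathcal{K}$.

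For $v \in V' \cap V^\circ$, the Poisson tensor at $f(v)$ factors as $df_v \circ \rho_v$, and $df_v$ is injective. Hence $\ker\rho_v$ is the isotropy Lie algebra at $f(v)$, and brackets of the $k_j$ are computed pointwise in it.

If $\mathfrak{h}_f$ is solvable, its $N$-th derived algebra is zero. So the corresponding iterated brackets of the $k_j$ vanish on $V' \cap V^\circ$. By continuity they vanish on $V'$, and their Taylor series vanish too. Thus the generic fibre of $\mathcal{K}$ is solvable. □

## 4 The Main Result

**4.1 Theorem.** *Let $1 \neq G \subset \mathrm{Sp}(V)$ be finite and without symplectic reflections, and let $f$ be a local Poisson embedding of $V/G$. Then the Levi bundle of $A_f$ is a nontrivial vector bundle on $U$. In particular, $\mathfrak{h}_f$ is not solvable.*

**Proof.** By Lemma 3.2 i), Proposition 2.3 applies to $A_f$. If the Levi bundle were trivial, the anchor would be surjective, contradicting Lemma 3.2 ii). In particular the Levi bundle is nonzero, and Lemma 3.2 iii) gives the second assertion. □

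**4.2 Corollary.** *In the situation of Theorem 4.1, let $q$ be a point of the open leaf. Then the following hold:*

i) *Every neighbourhood of $q$ in $M$ contains points at which the Poisson tensor has rank at least $d+2$.*

ii) *The conormal space of the leaf at $q$ is not spanned by differentials of local Casimir functions.*

iii) *$M$ is not an open subset of the dual of a solvable Lie algebra.*

**Proof.** The rank is even, and it is at least $d$ near $q$. If i) failed, the rank would be constant near $q$. The leaves would then be the fibres of a local submersion, whose components are Casimir functions. So i) follows from ii).

The conormal space at $q$ is $\mathfrak{h}_f$, and differentials of Casimir functions are central in it. So if ii) failed, $\mathfrak{h}_f$ would be abelian. Finally, the isotropy algebras in the dual of a Lie algebra are subalgebras of that Lie algebra, which gives iii). □

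## 5 Arbitrary Symplectic Singularities

A *symplectic variety* is a normal complex variety $X$ with a symplectic form on $X_{\mathrm{reg}}$ that extends to a regular form on a resolution. We use the following results.

- Symplectic varieties have canonical, hence Kawamata log terminal, singularities ([2], Proposition 1.3).
- Being Kawamata log terminal passes to finite normal covers that are étale in codimension one, and it implies the Cohen–Macaulay property ([11], 5.20 and 5.22).
- The smooth part of the intersection of a Kawamata log terminal germ with a small ball has finite fundamental group [3].
- If $Y$ is a Cohen–Macaulay Stein space and $Z \subset Y$ is analytic of codimension at least $c$, then $H^i(Y \setminus Z,\mathcal{O}) = 0$ for $0 < i \le c-2$, see [15].

**5.1 Theorem.** *Let $X$ be a symplectic variety whose singular locus has codimension at least four. Suppose that $(X,x)$ is a closed Poisson subgerm of a holomorphic Poisson manifold $M$, and that the isotropy Lie algebra along $X_{\mathrm{reg}}$ is nilpotent. Then $X$ is smooth at $x$.*

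**Proof.** Set $d := \dim X$ and $N := \dim M$. Replace $M$ by a small coordinate ball around $x$, and $X$ by its intersection with this ball. The universal cover $W \to X_{\mathrm{reg}}$ is finite, so it extends to a finite map $Y \to X$ from a normal Stein space. The results quoted above give

$$H^1(W,\mathcal{O}) = H^2(W,\mathcal{O}) = 0 .$$

As in Section 3, the cotangent algebroid of $M$ pulls back to $W$ and yields an exact sequence

$$0 \longrightarrow \mathcal{K} \longrightarrow \mathcal{O}^N \stackrel{\rho}{\longrightarrow} \mathcal{T}_W \longrightarrow 0 .$$

The algebroid acts on the quotients of the lower central series of $\mathcal{K}$, and $\mathcal{K}$ acts trivially on them. So these quotients are coherent sheaves with integrable connections. They are trivial vector bundles, because $W$ is simply connected. By nilpotency the series ends in zero. Since $H^1(W,\mathcal{O}) = 0$, we conclude that $\mathcal{K} \cong \mathcal{O}^{N-d}$.

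The cohomology sequence now gives $H^1(W,\mathcal{T}_W) = 0$. The symplectic form identifies $\mathcal{T}_W$ with its dual. Hence $\operatorname{Ext}^1(\mathcal{T}_W,\mathcal{K}) = 0$, and $\rho$ has a right inverse $s$.

Let $\Pi$ be the pullback to $Y$ of the matrix $(\pi_{ij})$. On $W$ we have $\Pi = \iota\rho$, where $\iota\colon \mathcal{T}_W \to \mathcal{O}^N$ is the differential of $W \to M$. Up to sign and the symplectic identification, $\iota$ is the transpose of $\rho$. So it has a left inverse $t$.

The matrix $\Psi := st$ extends holomorphically to $Y$ by normality. On $W$ the product $\Psi\Pi = s\rho$ is idempotent with trace $d$, and by continuity this holds on all of $Y$. Thus the Poisson tensor has rank at least $d$ at $x$.

Hamiltonian flows preserve $X$, so the leaf through $x$ lies in $X$. It is a submanifold of dimension at least $d$ in the irreducible $d$-dimensional germ $(X,x)$. Hence it coincides with that germ. □

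## 6 Examples

The hypothesis on symplectic reflections cannot be omitted from Theorem 4.1.

**6.1 Example.** A Kleinian singularity $\mathbb{C}^2/G$ is a hypersurface $F = 0$ in $\mathbb{C}^3$. After scaling $F$, its bracket is the restriction of

$$\{g,h\} = \frac{dg \wedge dh \wedge dF}{dy_1 \wedge dy_2 \wedge dy_3}.$$

Here $F$ is a Casimir function, and the isotropy algebra along the open leaf is one-dimensional. ◇

Some of the quotients in Theorem 4.1 do have Poisson embeddings.

**6.2 Example.** The quotient $\mathbb{C}^{2n}/\pm 1$ is the closure of the minimal nilpotent orbit in $\mathfrak{sp}_{2n}^*$. The isotropy algebra along this orbit has the Levi factor $\mathfrak{sp}_{2n-2}$.

By Fu, Juteau, Levy and Sommers [6], the Slodowy slice to the orbit $A_2+2A_1$ of $E_6$ meets the closure of the orbit $2A_2+A_1$ in $\mathbb{C}^4/\mathbb{Z}_3$. The slice is a Poisson manifold whose leaves are the components of its intersections with the orbits, see [7]. By the equivariant Darboux Theorem, the induced bracket on $\mathbb{C}^4/\mathbb{Z}_3$ is locally the standard one.

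So this singularity, whose embedding dimension is $12$, has a Poisson embedding of dimension $28$. The Levi factor required by Theorem 4.1 is $\mathfrak{sl}_2$ in this case. ◇

One might hope to remove the hypothesis on the Levi bundle from Proposition 2.3 when the anchor vanishes to high order. The following construction shows that this is impossible.

**6.3 Example.** For every $k \ge 1$ there is a free Lie algebroid over $B$ with $\rho(A) = \mathfrak{m}^kT$.

Let $\mathfrak{g}$ be the endomorphism algebra of the space of linear forms, and let $\xi_a \in T$ be the derivation extending $a \in \mathfrak{g}$. Let $P$ be the space of forms of degree $k-1$. Put $C := B \otimes P$ and let $\varepsilon\colon C \to B$ be the multiplication map. The product $uv := \varepsilon(u)v$ makes $C$ an associative $B$-algebra, in general without unit.

The operators $D_a := \xi_a \otimes 1 + 1 \otimes \xi_a$ satisfy $\varepsilon D_a = \xi_a\varepsilon$, so they are derivations of $C$. Thus the action algebroid $\mathfrak{g} \otimes B$ acts, through the factor $C$, by derivations on the $B$-Lie algebra $\mathfrak{g} \otimes C$ with its commutator bracket.

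Extend $\varepsilon$ to a map $\mathfrak{g} \otimes C \to \mathfrak{g} \otimes B$. In the semidirect product, the bracket of $(u,b)$ and $(u',b')$ is

$$\bigl([u,u'] + D_bu' - D_{b'}u,\ \ [b,b'] + \xi_b(b') - \xi_{b'}(b)\bigr),$$

where the inner brackets are commutators. Hence the graph of $\varepsilon$ is a subalgebroid. It is free, and the image of its anchor is $\mathfrak{m}^{k-1}\xi_{\mathfrak{g}} = \mathfrak{m}^kT$. ◇

So the order of vanishing of the anchor alone cannot exclude the remaining embeddings. It stays open whether some quotient $V/G$ has no local Poisson embedding at all. By Theorem 4.1, for groups without symplectic reflections this is a question about embeddings with nontrivial Levi bundle.
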